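# Topological mixing of interval extensions of Anosov diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Xia proved that analytic, weakly boundary interconnected, partially hyperbolic interval extensions of Anosov diffeomorphisms are transitive. We prove that they are topologically mixing and that $C^2$ regularity suffices, so infinitely flat central dynamics is allowed. We also replace interconnection by a condition that is necessary and sufficient, provided there is one central sink or source on the boundary. As a consequence of the method, Kan's diffeomorphism is robustly mixing. Finally, we construct a $C^1$ Kan-type diffeomorphism that is not transitive.

## 1. Introduction

Let $N$ be a compact nilmanifold, $M=N\times[0,1]$ and $M_i=N\times\{i\}$. As in [LX], $\mathrm{PHS}(M)$ is the set of diffeomorphisms $F(x,t)=(fx,\phi_x(t))$ such that $f$ is Anosov, each $\phi_x$ fixes $0$ and $1$, and
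$$\|Df|_{E^s(x)}\|<\phi_x'(t)<\|(Df|_{E^u(x)})^{-1}\|^{-1}.$$
As in [LSX], $\mathrm{PHI}^k(M)$ is the set of dynamically coherent partially hyperbolic $C^k$ diffeomorphisms that preserve $M_0$ and $M_1$ and whose central leaves are intervals joining $M_0$ to $M_1$ transversally. These need not be skew products.

A periodic point $(p,i)\in\partial M$ is a *central sink* or *central source* if $i$ is a topologically attracting or repelling fixed point of the return map on the fibre over $p$. The map $F$ is *weakly boundary interconnected* if some orbit goes from a central source in $M_1$ to a central sink in $M_0$, and another goes from a central source in $M_0$ to a central sink in $M_1$. It is *boundary interconnected* if these four periodic points can be chosen with nonzero central exponents. Kan's diffeomorphism [K] is the basic example.

### Known results

- Gan and Shi [GS] proved robust mixing for Kan's non-invertible cylinder map.
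- Xia [X] proved transitivity of $C^2$ Kan-type diffeomorphisms under an arithmetic condition.
- Li, Shi and Xia [LSX] proved that $F\in\mathrm{PHI}^k(M)$, $k\ge2$, is $C^k$-robustly transitive if and only if it is boundary interconnected.
- Li and Xia [LX] proved that an analytic, weakly boundary interconnected $F\in\mathrm{PHS}(M)$ is transitive, as are its positive iterates.

Li and Xia also point out a gap in a claimed proof of mixing for Kan-type diffeomorphisms. They state that mixing is unknown even under the hypotheses of [LSX].

### New results

We call $F$ *transitive* if, for all nonempty open $U,V$, we have $F^n(U)\cap V\neq\emptyset$ for some $n\ge0$. We call it *mixing* if this holds for all large $n$.

Say that $F$ is **crossing** if, for all neighbourhoods $O_0$ of $M_0$ and $O_1$ of $M_1$, some forward orbit goes from $O_0$ to $O_1$ and some forward orbit goes from $O_1$ to $O_0$. Transitivity implies crossing, and so does weak boundary interconnection.

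**Theorem A.** *Let $F\in\mathrm{PHS}(M)$ satisfy one of the following.*

*(a) $F$ is $C^2$ and has at least one central sink or source in $\partial M$.*

*(b) $F$ is $C^{1+\alpha}$, $\alpha>0$, and some periodic point in $\partial M$ has nonzero central exponent.*

*(c) $F$ is $C^2$ and each $\phi_x$ is real-analytic on $[0,1]$.*

*Then $F$ is mixing $\iff$ $F$ is transitive $\iff$ $F$ is crossing.*

**Corollary B.** *Every $C^2$ weakly boundary interconnected $F\in\mathrm{PHS}(M)$ is mixing.*

Corollary B is immediate from (a). It weakens the hypothesis and strengthens the conclusion of the main theorem of [LX]. Part (c) characterizes transitivity and mixing in the whole analytic class.

**Theorem C.** *For $F\in\mathrm{PHI}^k(M)$, $k\geq 2$, boundary interconnection is equivalent to $C^k$-robust mixing among boundary-preserving diffeomorphisms.*

**Theorem D.** *There is a $C^1$ boundary interconnected $F\in\mathrm{PHS}(\mathbb T^2\times[0,1])$, smooth in the interior, that is not transitive.*

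Thus $\alpha>0$ is needed in (b), and Corollary B and Theorem C fail in class $C^1$. We do not decide whether Corollary B holds in class $C^{1+\alpha}$, or whether the sink or source in (a) can be dispensed with.

### Method

We find heights near $M_0$ where all fibre maps and holonomies are almost translations of size at most some $\rho$. Crossing forces a stable–unstable quadrilateral to have displacement comparable to $\rho$. Shrinking it gives orbit segments of *equal duration* whose displacements form a long, fine arithmetic progression. Mixing then follows once each open set has an iterate that is not too thin at such a height.

Quadrilaterals are used in the spirit of Brin [B] and Dolgopyat [D]. For the role of first homology, compare [NP]. The growth of intervals in §5 is inspired by Duminy's theorem (see [Na]). The example in §6 is inspired by the Birkhoff-section constructions of Bonatti–Guelman [BG] and Shi [S].

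## 2. Preliminaries

We use standard facts about Anosov diffeomorphisms [KH]: local product structure, Hölder continuity of the foliations, the Livšic theorem, and Lipschitz shadowing, with periodic pseudo-orbits shadowed by periodic orbits. By the Franks–Manning theorem [M], $f$ is mixing and no eigenvalue of $f_*$ on $H_1(N;\mathbb R)$ is a root of unity. This is our only use of the nilmanifold hypothesis.

For $*=s,u$, let $W^*_r(x)$ be the closed ball of radius $r$ in the leaf $W^*(x)$ of $f$, for the leaf metric $d_*$. Write $\phi^n_x=\phi_{f^{n-1}x}\circ\dots\circ\phi_x$.

### 2.1. Holonomies

Consider a skew product over $f$ whose fibre maps are increasing $C^1$ diffeomorphisms. Call it *regular* if there are increasing $C^1$ diffeomorphisms $H^*_{xx'}$ of $[0,1]$, for $x'\in W^*(x)$, such that
$$H^*_{x'x''}H^*_{xx'}=H^*_{xx''},\qquad \phi_{x'}H^*_{xx'}=H^*_{fx,fx'}\phi_x, \tag{1}$$
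and such that $\psi(x,t)=\log\phi_x'(t)$ and $\log (H^*_{xx'})'(t)$ are jointly Hölder in all variables. The last condition is required on $\{x'\in W^*_r(x)\}$ for each $r$.

**Lemma 1.** *Every $C^{1+\alpha}$ map in $\mathrm{PHS}(M)$ is regular. Every map in $\mathrm{PHI}^2(M)$ is conjugate to a regular skew product with the same periodic central exponents.*

*Proof.* We use the following interpolation principle. If a function is approximated exponentially fast by functions whose Hölder constants, for a fixed exponent, grow at most exponentially, then it is Hölder.

Let $F\in\mathrm{PHS}(M)$, $x'\in W^s_r(x)$ and $H_n=(\phi^n_{x'})^{-1}\phi^n_x$. Domination gives $|H_{n+1}-H_n|\le C\nu^n d_s(x,x')$ with $\nu<1$. So $|H_n-\mathrm{id}|\le Cd_s(x,x')$, and $H_n$ converges to a jointly Hölder map $H^s_{xx'}$ satisfying (1).

Apply the last bound at $(f^jx,f^jx')$. It shows that the $j$-th term in the chain rule for $\log H_n'$ is $O(d_s(f^jx,f^jx')^\alpha)$, uniformly in $n$. Hence the limit is a $C^1$ diffeomorphism, and
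$$\log (H^s_{xx'})'(t)=\sum_{j\ge0}\big[\psi(F^j(x,t))-\psi(F^j(x',H^s_{xx'}t))\big]. \tag{2}$$
This sum is Hölder by interpolation. The unstable case is symmetric.

Now let $F\in\mathrm{PHI}^2(M)$ and $f=F|_{M_0}$. Parametrize the central leaf through $x\in M_0$ at constant speed by $\gamma_x:[0,1]\to M$, and let $|\gamma_x|$ be its length. This conjugates $F$ to a skew product with
$$\phi_x'(t)=\|DF|_{E^c(\gamma_x(t))}\|\,|\gamma_x|/|\gamma_{fx}|.$$
The strong foliations induce holonomies satisfying (1). These are $C^1$, with derivatives uniformly continuous in the base points ([PSW, Theorem B]; see [LSX, §2.1]).

If $d=d_s(x,x')$ is small, then $d_s(f^{-j}x,f^{-j}x')\le1$ for some $j\ge c\log(1/d)$. The strong stable arcs joining the central leaves of these two preimages have bounded length. So those joining $\gamma_x$ to $\gamma_{x'}$ have length $O(d^{c'})$. With the unstable analogue and local product structure, this shows that central leaves depend Hölder continuously on $x$.

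Since $E^c$ is Hölder, so are $|\gamma_x|$, $\gamma_x(t)$ and $\psi$. Strong plaques vary Hölder continuously and make a definite angle with $E^c$, so $H^*_{xx'}(t)$ is jointly Hölder. Iterating and differentiating (1) gives (2), and we conclude as before. ∎

### 2.2. Conventions

In the rest of §2 and in §§3–5, $F$ is regular and crossing. Both properties pass to nonzero powers, and $F$ is mixing if some nonzero power is.

Choose a periodic point $p$ of $f$, to be specified later. After passing to a power, $p$ is fixed, and $f$ and $f^{-1}$ contract stable and unstable leaves, respectively, by a factor of at least $2$. Fix $R\ge2$ with
$$W^u_{R-1}(x)\cap W^s_{R-1}(x')\neq\emptyset\quad\text{for all }x,x'.$$

A *move* is one of the maps $\phi_x$, $\phi_x^{-1}$, or $H^*_{xx'}$ with $d_*(x,x')\le R$, regarded as a map between specified fibres. A *path* is a composable sequence of moves. Constants $C,c>0$ and implied constants depend only on these data unless indicated otherwise.

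It suffices to prove mixing in the interior, where we use the coordinate $y=\log\frac t{1-t}\in\mathbb R$. If $\tilde g$ is the expression of an interval diffeomorphism $g$ in this coordinate, then
$$\tilde g(y)-y=A_0-A_1,\qquad \log\tilde g'(y)=\log g'(t)-A_0-A_1,$$
where $e^{A_0}$ and $e^{A_1}$ are the averages of $g'$ over $[0,t]$ and $[t,1]$. We drop the tildes from now on. For some $\theta\in(0,1]$ these formulas give:

- **(E1)** Moves are uniformly bi-Lipschitz, displace points by a bounded amount, and have uniformly $\theta$-Hölder derivatives. They depend $\theta$-Hölder continuously on their base points, in the uniform distance on $\mathbb R$.
- **(E2)** A path $g$ of at most five moves satisfies $g(y)=y+\lambda(g)+O(e^{\theta y})$ and $\log g'(y)=O(e^{\theta y})$. Here $\lambda(g)$ is the logarithm of its multiplier at $t=0$.
- **(E3)** If $F$ is a $C^2$ skew product, then $\log(\phi_x^{\pm1})'$ has supremum norm and total variation $O(e^Y)$ on $(-\infty,Y]$.

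Define the *plaques* $\mathcal W^*_r(x,y)=\{(x',H^*_{xx'}y):x'\in W^*_r(x)\}$. Then $F(\mathcal W^u_r(\zeta))\supset\mathcal W^u_{2r}(F\zeta)$.

**Lemma 2.** *Let $D$ be an unstable plaque of positive radius. As $n\to\infty$, the minimum of $y$ on $F^n(D)$ tends to $-\infty$ and the maximum tends to $+\infty$. The same holds for stable plaques and $F^{-n}$.*

*Proof.* Let $C$ bound the displacement of a move. Given $Y_1,Y_2$, crossing provides a point $(x',y')$ and a time $n=n(Y_1,Y_2)\ge1$ with $y'>Y_1+2C$ and $\phi^n_{x'}(y')<Y_2-C$.

Take any $(x,y)$ with $y\le Y_1$, and choose $z\in W^u_R(x)\cap W^s_R(x')$. The point $(z,H^u_{xz}y)$ lies below $(z,H^s_{x'z}y')$, so its $n$-th iterate lies below $Y_2$. Thus the $F^n$-image of every unstable $2R$-plaque centred below $Y_1$ contains one centred below $Y_2$.

Some $F^{n_0}(D)$ contains a $2R$-plaque, centred below $Y_1$, say. So the iterate of $D$ has a point below $Y_2$ at each time $n_0+k\,n(Y_1,Y_1)+n(Y_1,Y_2)$, $k\ge0$. At all large times it therefore has a point below $Y_2+Cn(Y_1,Y_1)$. Since $Y_2$ is arbitrary, the first assertion follows. The others are symmetric. ∎

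## 3. Flat heights

For each $x$, fix a path $P_x$ of two holonomy moves from the fibre over $p$ to the fibre over $x$, with $P_p=\mathrm{id}$. No continuity in $x$ is required. The *height* of $(x,y)$ is $P_x^{-1}(y)$, which differs from $y$ by a bounded amount. A path $w$ from $x$ to $x'$ acts on heights by $\hat w=P_{x'}^{-1}wP_x$. Everything below also applies to $F^{-1}$, with the same moves and heights.

Put
$$\rho(y)=\sup\{|\hat g(y)-y|: g\text{ a move}\}.$$
This function is bounded. For every $y$,
$$x\mapsto \hat\phi_x(y)-y\quad\text{takes both positive and negative values.} \tag{3}$$
Otherwise the heights $\ge y$ or the heights $\le y$ would form a forward invariant set, contradicting crossing. In particular $\rho(y)>0$.

Given $y_0$, write $\rho=\rho(y_0)$ and $\tau(g)=\hat g(y_0)-y_0$ for a move $g$. Extend $\tau$ to paths by summing over their moves.

**Definition.** The height $y_0$ is *$K$-flat* if $\rho\ge e^{-K}$ and every move $g$ satisfies
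$$|\hat g(y)-y-\tau(g)|\le K^{-10}\rho\qquad\text{for } |y-y_0|\le K^{10}\rho. \tag{4}$$

We always take $K$ large. In the window (4), a move changes heights by at most $2\rho$. By induction, a path $w$ of $n\le K^9$ moves satisfies
$$|\hat w(y)-y-\tau(w)|\le nK^{-10}\rho\qquad\text{for }|y-y_0|\le K^9\rho. \tag{5}$$

**Lemma 3.**

*(i) If $\lambda(\phi_p)\ne0$, then for each large $K$ every sufficiently negative $y_0$ is $K$-flat, and $|\tau(\phi_p)|\ge c\rho$.*

*(ii) If all periodic points in $M_0$ have zero central exponent, there is a sequence $y_0\to-\infty$, with $\rho\to0$, such that $y_0$ is $K$-flat for $K=\rho^{-\theta/50}$.*

*Proof.* (i) The function $\rho$ is bounded, and $\rho(y)\ge|\phi_p(y)-y|\to|\lambda(\phi_p)|$ as $y\to-\infty$. Now apply (E2).

(ii) By the Livšic theorem, $\lambda(\phi_x)=v(fx)-v(x)$ for a continuous $v$. By (1), the quantity $\lambda(H^*_{xx'})-v(x')+v(x)$ is unchanged when $(x,x')$ is iterated. It tends to zero in one time direction, so it vanishes. Hence $\lambda(\hat g)=0$ for all moves, and $\rho(y)=O(e^{\theta y})$.

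There are arbitrarily negative $y_0$ such that
$$\rho(y)\le2\rho(y_0)\qquad\text{for } |y-y_0|\le\rho(y_0)^{1/2}. \tag{6}$$
To find one, start at the centre of an interval of length $2$ on which $\rho<1/16$. Whenever (6) fails at the current point, move to a point witnessing the failure. The total distance travelled is less than $\frac14\sum_{j\ge0}2^{-j/2}<1$, so we stay in the interval. The process stops because $\rho$ doubles at each step.

By the mean value theorem, each $\hat g$ satisfies $|\hat g'-1|\le2\rho^{1/2}$ somewhere in the interval (6). By (E1), $|\hat g'-1|\le C\rho^{\theta/2}=CK^{-25}$ throughout it. This gives (4), and $\rho\ge e^{-K}$ holds for small $\rho$. ∎

For the rest of this section, fix a $K$-flat height with $K$ large. Fix a small $\varepsilon_0>0$, depending only on $f$. For $d(x,x')<\varepsilon_0$, let $[x,x']=W^u_{\rm loc}(x)\cap W^s_{\rm loc}(x')$, and define the paths
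$$L(x,x')=H^s_{[x,x'],x'}H^u_{x,[x,x']},\qquad Q(x,x')=L(x',x)L(x,x').$$
Thus $Q(x,x')$ is a quadrilateral based at $x$.

**Lemma 4.** *Some quadrilateral satisfies $|\tau(Q(x_1,x_2))|\ge c\rho$.*

*Proof.* Let $\eta=\sup|\tau(Q)|+K^{-10}\rho$, and write $\approx$ for equality up to $O(\eta)$. It suffices to show $\rho=O(\eta)$. By (5), two paths of bounded length that define the same map between the same fibres have $\approx$ values of $\tau$.

Set $\beta(x,x')=\tau(L(x,x'))$. For points at mutual distance less than a suitable $\varepsilon_1$,
$$\beta(x,x')+\beta(x',x'')\approx\beta(x,x''), \tag{7}$$
$$\beta(fx,fx')\approx\beta(x,x')+\tau(\phi_{x'})-\tau(\phi_x). \tag{8}$$
To get (7), replace the two middle legs of $L(x',x'')L(x,x')$ by the other two sides of their quadrilateral, and merge consecutive legs of the same type. Relation (8) follows from (1).

Call a real singular chain *small* if its simplices have diameter less than $\varepsilon_1$. Evaluate $\beta$ on small $1$-chains by using the endpoints of the simplices. The map $f_*-\mathrm{id}$ is onto on $H_1(N;\mathbb R)$, and small chains compute homology. So each small cycle can be written
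$$\gamma=f_*\gamma'-\gamma'+\partial\Sigma,$$
where $\gamma'$ is a cycle and $\gamma'$, $f_*\gamma'$, $\Sigma$ are small. By (7) and (8), $|\beta(\gamma)|\le C_\gamma\eta$, with $C_\gamma$ independent of $y_0$ and $K$.

Fix a finite $\varepsilon_1/10$-dense set, and join its points by geodesic edges whenever their distance is less than $\varepsilon_1/2$. Apply the last bound to a basis of cycles of this fixed graph. We obtain a function $v$ on the vertices with $\beta(x,x')\approx v(x')-v(x)$ on the edges. Extend it by $v(x)=v(\bar x)+\beta(\bar x,x)$, where $\bar x$ is a nearest vertex. By (7), the same relation holds whenever $d(x,x')<\varepsilon_1/10$.

Subdividing into boundedly many pieces gives $\tau(H^*_{xx'})\approx v(x')-v(x)$ for every holonomy move. Since $\hat P_x=\mathrm{id}$, we have $\tau(P_x)\approx0$, and so $v(x)\approx v(p)$. Hence $\tau\approx0$ on all holonomy moves.

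By (8) and connectedness of $N$, $\tau(\phi_x)\approx\tau(\phi_{x'})$ for all $x,x'$. By (3), these numbers are all $\approx0$, and so are the numbers $\tau(\phi_x^{-1})$. Thus $\rho=O(\eta)$. ∎

Let $m$ be the least positive integer with $2^{-\theta m}\le K^{-10}\rho$. Then $m\to\infty$ as $K\to\infty$, and $m=O(K)$. In the situation of Lemma 3(ii), $m=O(\log K)$.

A *block* is a path
$$\phi^m_{x'}\,H^s_{zx'}H^u_{xz}\,\phi^m_{f^{-m}x},\qquad z\in W^u_R(x)\cap W^s_R(x'), \tag{9}$$
from $f^{-m}x$ to $f^mx'$. Any two points of $N$ are joined by a block. The next lemma realizes chains of blocks by true orbits.

**Lemma 5.** *Let $w$ be a path from $x$ to $x'$ made of $k\le K^4$ blocks, and let $n=2mk$. There is $\xi\in W^u_1(x)$ with $f^n\xi\in W^s_1(x')$ such that*
$$w^\sharp=H^s_{f^n\xi,x'}\,\phi^n_\xi\,H^u_{x\xi}\quad\text{satisfies}\quad|\tau(w^\sharp)-\tau(w)|\le K^{-4}\rho .$$
*If $x=x'$, there is also a point $q=f^nq$ with $|\tau(\phi^n_q)-\tau(w)|\le K^{-4}\rho$.*

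*Proof.* By (1), the block (9) equals, as a map,
$$H^s_{f^mz,f^mx'}\,\phi^{2m}_{f^{-m}z}\,H^u_{f^{-m}x,f^{-m}z}.$$
Rewriting every block in this way gives a path $w'$ with $\hat w'=\hat w$, whose holonomy moves have length at most $R2^{-m}$.

The orbit segments in $w'$, preceded by the past of $x$ and followed by the future of $x'$, form an $O(2^{-m})$-pseudo-orbit. It is $O(2^{-m})$-shadowed by the orbit of a point $\xi$. Necessarily $\xi\in W^u_{\rm loc}(x)$ and $f^n\xi\in W^s_{\rm loc}(x')$.

We obtain $w^\sharp$ from $w'$ by replacing the short holonomies with identities, replacing each fibre map with the one over the shadowing point, and inserting two short holonomies at the ends. By (E1), each operation changes one factor uniformly by $O(2^{-\theta m})=O(K^{-10}\rho)$. Read in the height coordinates of $w'$, the modified factors therefore satisfy (4) with error $O(K^{-10}\rho)$.

Adding the errors as in (5), both $\hat w^\sharp(y_0)$ and $\hat w(y_0)$ equal $y_0+\tau(w')+O(nK^{-10}\rho)$. Since $n=O(K^5)$, the first assertion follows from (5).

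If $x=x'$, repeat the pseudo-orbit periodically and shadow it by $q=f^nq$. The same argument applies to $L(x,q)^{-1}\phi_q^nL(x,q)$, on which $\tau$ equals $\tau(\phi^n_q)+O(K^{-10}\rho)$. ∎

**Lemma 6.**

*(i) There is a point $q=f^{6m}q$ with $|\tau(\phi_q^{6m})|\ge c\rho$.*

*(ii) There are two loops $w_+,w_-$ at $p$, each made of six blocks, with*
$$\frac{\rho}{4K}\le|\tau(w_+)-\tau(w_-)|\le\frac\rho{2K}.$$

*Proof.* Given $\varepsilon_0$-close points $x_1,x_2$, choose blocks $B_i$ from $p$ to $f^{-m}x_i$ and blocks $B_j'$ from $f^mx_j$ to $p$. The three-block loops
$$w_{ij}=B_j'\;\phi^m_{x_j}L(x_i,x_j)\phi^m_{f^{-m}x_i}\;B_i$$
satisfy the exact identity
$$\tau(w_{12})+\tau(w_{21})-\tau(w_{11})-\tau(w_{22})=\tau(Q(x_1,x_2)).$$
For the points of Lemma 4, one of the four loops has $|\tau|\ge c\rho$. Lemma 5 then gives (i).

The function $x\mapsto \hat Q(x_1,x)(y_0)-y_0$ is continuous on the $\varepsilon_0$-ball about $x_1$, because the base point of the loop is fixed. It vanishes at $x_1$ and is within $4K^{-10}\rho$ of $\tau(Q(x_1,x))$. By the intermediate value theorem, we can replace $x_2$ by a point where its absolute value is $\rho/(3K)$. Now take $w_+=w_{12}w_{21}$ and $w_-=w_{11}w_{22}$. ∎

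## 4. A criterion for mixing

Fix a nonempty open set $U$. Intervals are compact and nondegenerate, and the *top* of an interval is its right endpoint.

An interval $I$ of heights is **reached over $x$** if there are $n\ge0$ and a *witness* $\bar x\in W^s_R(x)$ such that
$$\mathcal W^u_R(\bar x,y)\subset F^n(U)\qquad\text{for all } y\in H^s_{x\bar x}P_x(I).$$
We record three properties.

- **(R1)** If $I$ is reached over $x$, then $\widehat{\phi^k_x}(I)$ is reached over $f^kx$ for $k\ge 0$, with witness $f^k\bar x$.
- **(R2)** Suppose moreover that $k\ge1$, $q\in N$ and $z\in W^u_R(f^k\bar x)\cap W^s_R(q)$. Then the three-move path $H^s_{zq}H^u_{f^k\bar x,z}H^s_{f^kx,f^k\bar x}$ takes $\widehat{\phi^k_x}(I)$ to an interval reached over $q$, with witness $z$. This holds because the plaques have grown to radius at least $2R$.
- **(R3)** Intervals with arbitrarily low top are reached over $p$.

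For (R3), apply Lemma 2 to a plaque whose double (the concentric plaque of twice the radius) lies in $U$. It shows that iterates of $U$ contain arbitrarily low unstable $2R$-plaques. Each of these contains an $R$-plaque centred over $W^s_R(p)$. By openness, the same iterate of $U$ contains the neighbouring $R$-plaques.

**Proposition 7.** *Let $y_0$ be $K$-flat, with $K$ large. Suppose that an interval of length at least $\rho/K$, with top within $K\rho$ of $y_0$, is reached over $p$. Then, for every nonempty open $V$, we have $F^n(U)\cap V\ne\emptyset$ for all large $n$.*

*Proof.* Let $I$ be the interval, shortened to length $\rho/K$ with the same top. Let $n_0$ and $\bar x$ be its time and witness. Put $J=\lceil K^3\rceil$ and
$$w_j=w_+^{\,j}\,w_-^{\,J-j},\qquad0\le j\le J.$$
Each $w_j$ consists of $6J$ blocks. By Lemma 6(ii), the numbers $\tau(w_j)$ form an arithmetic progression with step at most $\rho/(2K)$ and total length at least $K^2\rho/4$. Its midpoint $\bar\tau$ is $O(K^4\rho)$. Set $y_1=y_0+\bar\tau$.

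Choose a stable plaque $D$ whose double lies in $V$. By Lemma 2, for every large $l$ the set $F^{-l}(D)$ contains points of heights below and above $y_1$. Join two such points by a chain of stable moves inside $F^{-l}(D)$. By monotonicity and (4), the first point $\zeta$ of the chain with height above $y_1$ has height at most $y_1+2\rho$. For large $l$ we also have $\mathcal W^s_1(\zeta)\subset F^{-l}(V)$.

Choose a block $B$ from $\bar x$ to $p$, and a block $B'$ from $p$ to the base point of $\zeta$. Apply Lemma 5 to $B'w_jB$. The resulting orbit segment has duration
$$T=2m(6J+2),$$
which is independent of $j$ and $l$. Up to an error $2K^{-4}\rho$, the path $(B'w_jB)^\sharp H^s_{p\bar x}$ acts on the heights in $I$ as the translation by $\tau(w_j)+\tau_*$. Here $\tau_*=O(K\rho)$ does not depend on $j$.

The progression extends at least $K^2\rho/8$ on each side of $\bar\tau$. So for some $j$, this translation takes the midpoint of $I$ to within $\rho/(4K)$ of the height of $\zeta$. The actual image of $I$ then contains that height.

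By the form of $(B'w_jB)^\sharp$, some point of $F^{n_0}(U)$ is therefore mapped by $F^T$ into $\mathcal W^s_1(\zeta)$. Hence $F^{n_0+T+l}(U)\cap V\neq\emptyset$ for every large $l$. ∎

## 5. Proofs of Theorems A and C

For an increasing map $b$ and an interval $I$ whose top $v$ satisfies $b(v)<v$, define the relative size
$$\sigma_b(I)=\min\Big\{1,\frac{|I|}{v-b(v)}\Big\}.$$
If $\log b'$ has variation at most $\Delta$ on $(-\infty,v]$, then
$$e^{-\Delta}\sigma_b(I)\le\sigma_b(b^kI)\le e^\Delta\sigma_b(I)\qquad(k\ge0). \tag{10}$$
This is the usual Denjoy estimate. The iterates of $[b(v),v]$ have disjoint interiors, so $\log(b^k)'$ oscillates by at most $\Delta$ on that interval. If $I$ contains $[b(v),v]$, all the relative sizes equal $1$.

We must show that crossing implies mixing. In cases (a) and (b), we may assume that the given periodic point lies in $M_0$. If some periodic point of $M_0$ has nonzero central exponent, take it as $(p,0)$. Otherwise take the given sink or source. In either case Lemma 3 gives a sequence of $K$-flat heights with $y_0\to-\infty$ and $K\to\infty$.

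We verify the hypothesis of Proposition 7 for every $U$, either for $F$ or for $F^{-1}$. The choice of time direction will not depend on $U$.

### 5.1. When $\phi_p$ is fast

Suppose that $|\tau(\phi_p)|\ge K^{-1/2}\rho$ along a subsequence. By Lemma 3(i), this includes the case $\lambda(\phi_p)\ne0$. Reverse time if necessary so that $(p,0)$ is a sink, and put $a=\phi_p$.

By (R3), some interval $I$ in the basin of $-\infty$ for $a$ is reached over $p$. We have
$$\sigma_0:=\inf_k\sigma_a(a^kI)>0.$$
For $C^2$ maps this follows from (E3) and (10). If $\lambda(a)<0$, regularity alone suffices: by (E2), $\log a'$ is uniformly summable along the iterates of $I$, so their lengths are bounded below.

Take $y_0$ below $I$, and let $k$ be the first index for which the top of $a^kI$ is at most $y_0$. This top is within $\rho$ of $y_0$. For large $K$,
$$|a^kI|\ge\tfrac12\sigma_0K^{-1/2}\rho\ge\rho/K.$$
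So Proposition 7 applies.

In particular, *every regular crossing skew product with a boundary periodic point of nonzero central exponent is mixing.* This proves Theorem A(b).

### 5.2. When $\phi_p$ is slow

It remains to treat the case where $F$ is $C^2$, $K=\rho^{-\theta/50}$, and $|\tau(\phi_p)|<K^{-1/2}\rho$ along the sequence. We will transfer intervals from $p$ to the faster periodic orbit of Lemma 6(i).

Put $n=6m=O(\log K)$. Pass to a subsequence and reverse time if necessary, so that this orbit moves heights down. By (5), at every point $q$ of the orbit, the return map $b=\widehat{\phi^n_q}$ satisfies
$$c\rho\le y-b(y)\le2n\rho\qquad\text{for }|y-y_0|\le K^9\rho. \tag{11}$$
In this time direction, $(p,0)$ may be a sink or a source.

**Transfer maps.** Let $\bar x\in W^s_R(p)$ and $q\in N$ be arbitrary, and pick $z\in W^u_{R-1}(p)\cap W^s_{R-1}(q)$. By Hölder continuity of the unstable foliation of $f$, we can choose points $z_k\in W^u_R(f^k\bar x)\cap W^s_R(q)$ converging to $z$ at a uniform exponential rate. Let $g_k$ be the action on heights of
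$$H^s_{z_kq}H^u_{f^k\bar x,z_k}H^s_{p,f^k\bar x}.$$
By (E1), the maps $g_k$ are uniformly bi-Lipschitz and at bounded distance from the identity. Moreover
$$\sup|g_{k+1}-g_k|\le Ce^{-2\epsilon k}, \tag{12}$$
with $C,\epsilon>0$ independent of $\bar x$ and $q$.

**Order of choices.** Let $a=\phi_p$ in the sink case and $a=\phi_p^{-1}$ in the source case. Fix $Y_0$ such that $a(y)<y$ and $|\log a'(y)|\le\epsilon$ for $y\le Y_0$.

Next fix $U$. In the sink case, also fix an interval $I_0\subset(-\infty,Y_0)$ reached over $p$.

Then fix $Y$ far below $Y_0$ and, in the sink case, far below $I_0$. Since $n=O(\log K)$, we can also require
$$\exp(C_1ne^Y)\le K^{1/20}$$
along the whole sequence, where $C_1$ is the constant in the next proof. Finally take $K$ large. Constants $C_U$ may depend on $I_0$ and $Y$, but not on $K$.

**Lemma 8.** *There are a point $q$ of the periodic orbit and a height $y^*\in[y_0+K^9\rho,\,Y]$ such that:*

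*(i) $b(y)<y$ on $[y_0,y^*)$, and either $b(y^*)=y^*$ or $y^*=Y$;*

*(ii) $b$ is $CK^{1/20}$-Lipschitz on $(-\infty,y^*]$;*

*(iii) $\sigma_b(b^jI)\ge cK^{-1/20}\sigma_b(I)$ for all $j\ge0$ and all $I$ with top in $[y_0,y^*)$.*

*Proof.* Start at height $y_0$ over a point $q_0$ of the orbit. Let $h_k$ be the height of the $k$-th backward iterate, which lies over $q_k=f^{-k}q_0$. By (11) and monotonicity, $h_{k+n}>h_k$. Also $|h_k-y_0|\le2n\rho$ for $k\le n$.

The return map at $q_k$ sends $h_{i+n}$ to $h_i$ whenever $i\equiv k \pmod n$. Together with (11), this shows that it moves every point of $[y_0,\lim_jh_{k+jn})$ down.

If all $h_k\le Y$, take $q=q_0$ and $y^*=\lim_j h_{jn}$. This is a fixed point of $b$, so it lies above the window in (11). Otherwise let $k$ be the first index with $h_k>Y$, and take $q=q_k$ and $y^*=Y$. Here $k>n$ and $Y\ge y_0+K^9\rho$, since $y_0\to-\infty$ and $K^9\rho\to0$. This proves (i).

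In both cases, the first $n$ forward iterates of the point of height $y^*$ over $q$ have heights at most $Y$. By (E3), $\log(\phi^n_q)'$ has supremum norm and variation at most $C_1ne^Y$ on $(-\infty,P_q(y^*)]$, where $C_1$ is independent of $Y$ and $K$. Since $P_q$ is uniformly bi-Lipschitz, this gives (ii), and (10) gives (iii). ∎

**Lemma 9.** *In the sink case, let $I=I_0$. In the source case, let $I$ be any interval reached over $p$ with top at most $y_0+K\rho$. If $K$ is large, independently of the choice of $I$ in the source case, then some interval $\tilde I$ with top within $K\rho$ of $y_0$ is reached over $p$ and satisfies*
$$|\tilde I|\ge K^{-1/4}\rho\,\sigma_a(I).$$

*Proof.* Let $v_k$ be the top of $\phi_p^k(I)$, and put $d_k=v_k-a(v_k)$. Use the transfer maps $g_k$ defined by a witness of $I$ and the point $q$ of Lemma 8.

In the sink case, let $k$ be the first index with $g_k(v_k)<y^*$, and put $k'=k-1$. Here $k\ge1$ by the choice of $Y$. In the source case, let $k'$ be the first index with $g_{k'}(v_{k'})\ge y^*$, and put $k=k'-1$. In both cases,
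$$v:=g_k(v_k)<y^*\le g_{k'}(v_{k'}). \tag{13}$$
All the $v_i$ up to these times lie below $Y_0$. So consecutive $d_i$ have ratio between $e^{-\epsilon}$ and $e^\epsilon$, and $|v_k-v_{k'}|\le e^\epsilon d_k$.

We claim that
$$e^{-2\epsilon k}\le C_Ud_k. \tag{14}$$
In the sink case, this follows from $d_k\ge e^{-\epsilon k}d_0$. In the source case, recall that moves are increasing and change heights in the window (4) by at most $2\rho$. Since $v_0\le y_0+K\rho$ and $y^*\ge y_0+K^9\rho$, inequality (13) forces $k\ge K$ and $v_k-v_0\ge\rho$. Therefore
$$k^{-50/\theta}\le\rho\le v_k-v_0=\sum_{i=1}^kd_i\le ke^{\epsilon k}d_k,$$
which gives (14).

By (R2), the interval $J=g_k(\phi^k_pI)$ is reached over $q$, and its top is $v$. From (10) and (12)–(14),
$$|J|\ge c\,\sigma_a(I)\,d_k,\qquad 0<y^*-v\le C_Ud_k.$$
Also $v>y_0$, since seven moves take $v$ to $g_{k'}(v_{k'})\ge y_0+K^9\rho$.

If $b(y^*)=y^*$, Lemma 8(ii) gives
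$$v-b(v)\le b(y^*)-b(v)\le C_UK^{1/20}d_k.$$
If $y^*=Y$, then $v_k$ is at bounded distance from $Y$, so $d_k\ge1/C_U$. The same bound on $v-b(v)$ then follows from $v-b(v)\le Cn$. In either case,
$$\sigma_b(J)\ge C_U^{-1}K^{-1/20}\sigma_a(I).$$

Iterate $b$ until the top of the interval is at most $y_0$ for the first time. By (11), the top is then within $2n\rho$ of $y_0$. By (11) and Lemma 8(iii), the length is at least $C_U^{-1}K^{-1/10}\rho\,\sigma_a(I)$.

Return to $p$ by (R2). This changes the length by a bounded factor and the top by at most $6\rho$. For large $K$, the resulting interval has the required properties. ∎

In the sink case, Lemma 9 gives $|\tilde I|\ge\rho/K$ for large $K$, since $\sigma_a(I_0)$ is fixed.

In the source case, fix a large $K$. Then (R3) provides an admissible interval $I$, possibly extremely short. Since $\phi_p$ is slow, $y-a(y)\le2K^{-1/2}\rho$ at the top of $\tilde I$. Hence
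$$\sigma_a(\tilde I)\ge\min\{1,\tfrac12K^{1/4}\sigma_a(I)\}\ge\min\{1,2\sigma_a(I)\}.$$
Lemma 9 applies again to $\tilde I$, with the same $K$. After finitely many repetitions the relative size is $1$. One more application gives length at least $K^{-1/4}\rho\ge\rho/K$.

In both cases Proposition 7 applies. This proves Theorem A(a). ∎

### 5.3. The remaining assertions

*Proof of Theorem A(c).* Suppose that $F$ is crossing. By (b), we may assume that all periodic central exponents on $M_0$ vanish. Lemmas 3(ii) and 6(i), applied with any $p$, give a periodic return map that is not the identity. By analyticity, $0$ is an isolated fixed point of that map, so it is a central sink or source. Now (a) applies. ∎

*Proof of Theorem C.* A boundary interconnected $F\in\mathrm{PHI}^2(M)$ is crossing and has a boundary periodic point with nonzero central exponent. By Lemma 1 and §5.1, it is mixing. Membership in $\mathrm{PHI}^k(M)$ and boundary interconnection are open conditions [LSX, §1], so the mixing is robust. Conversely, robust mixing implies robust transitivity, which implies boundary interconnection by the theorem of [LSX] quoted in §1. ∎

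## 6. Proof of Theorem D

Notation in this section is independent of §§2–5. We build an angle function $\Theta$ with four singular points, and a skew product that keeps $y$ near $\Theta(x)$ modulo $2\pi$ along an open set of orbits.

### The angle function

Let $f$ be the automorphism of $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ with matrix
$$\begin{pmatrix}11&12\\10&11\end{pmatrix}.$$
It fixes each point of $Z=\{0,\frac12\}^2$. Its eigenvalues are $\Lambda^{\pm1}$, where $\Lambda=11+\sqrt{120}$, with unit eigenvectors $e_\pm$ proportional to $(\sqrt{12},\pm\sqrt{10})$. The eigenlines cut the plane into four sectors, each of angle less than $2\pi/3$.

The function $\Psi(x)=\sin2\pi x_1+i\sin2\pi x_2$ vanishes exactly on $Z$, and its derivative there is a similarity. Near $z\in Z$, write $x=z+ue_++se_-$ and put
$$\sigma=\frac{\log|u/s|}{|\log|us||},$$
with $\sigma=1$ if $s=0$ and $\sigma=-1$ if $u=0$. Let $\kappa\geq 0$ be a smooth nondecreasing function that vanishes exactly on $(-\infty,-\frac12]$. On a punctured neighbourhood of $z$, set
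$$\Theta=\arg\Big(D\Psi(z)\big[\operatorname{sgn}(u)\kappa(\sigma)e_++\operatorname{sgn}(s)\kappa(-\sigma)e_-\big]\Big). \tag{15}$$

This function is smooth, because it is locally constant near the half-axes. On each sector it is a monotone function of $\sigma$, with total variation less than $2\pi/3$. Near $z$ it differs from $\arg\Psi$ by less than $\pi$.

Interpolating with radial bump functions gives a smooth map $\Theta:\mathbb T^2\setminus Z\to\mathbb R/2\pi\mathbb Z$ that agrees with (15) near $Z$ and satisfies
$$\Theta(-x)=\Theta(x)+\pi,\qquad\Theta=\arg\Psi+\delta,$$
where $\delta$ is a continuous real function with $|\delta|<\pi$. Put $r(x)=d(x,Z)$. Then $|D\Theta|\le Cr^{-3}$, since $|\sigma|\le\frac12$ implies $\min(|u|,|s|)\ge\max(|u|,|s|)^3$.

Near $z$, the map $f$ preserves the sectors and increases $\sigma$ by $2\log\Lambda/|\log|us||$, which tends to $0$ at $z$. So $\Theta\circ f-\Theta$ extends continuously to $\mathbb T^2$, with value $0$ on $Z$. This circle-valued map is even, and hence null-homotopic. It therefore has a continuous lift $\varphi:\mathbb T^2\to\mathbb R$, smooth off $Z$, with $\varphi(Z)\subset2\pi\mathbb Z$.

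Let $p=(0,0)$ and $q=(\frac12,0)$. Along the segment $x=(\omega/2\pi,0)$, $0<\omega<\pi$, we have
$$\arg\Psi(x)=0,\qquad\Psi(fx)=\sin11\omega+i\sin10\omega.$$
At $\omega=j\pi/10$, $1\le j\le9$, the number $\Psi(fx)$ is real with sign $(-1)^j$. On $(j\pi/10,(j+1)\pi/10)$, $0\le j\le 9$, its imaginary part has sign $(-1)^j$. So its argument increases by at least $8\pi$ along the segment.

The terms $\delta\circ f-\delta$ change by at most $4\pi$, so $\varphi(q)-\varphi(p)\ge4\pi$. We may thus choose the lift so that
$$\varphi(p)<0<\varphi(q).$$

### The diffeomorphism

For large $L$, put $\ell(y)=(y^2+L^2)^{1/8}$. Take a smooth $\chi_0:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Set
$$\chi(x,y)=\chi_0\big(\ell(y)^{-2}\log(1/r(x))\big),$$
with $\chi=0$ over $Z$. Where $\chi<1$, the point $x$ is close to a unique $z(x)\in Z$. Define
$$g_x(y)=y+\varphi(x)-(1-\chi)\big(\varphi(x)-\varphi(z(x))\big)-\frac{\chi}{\ell(y)}\sin(y-\Theta(x)).$$

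Near $\{z\}\times\mathbb R$ this equals $y+\varphi(z)$, so $g$ is smooth on $\mathbb T^2\times\mathbb R$. We have $r\ge e^{-2\ell^2}$ on the support of $\chi$, and $\partial_y\chi=O(\ell^{-4})$. Hence, with constants independent of $L$,
$$|g_x(y)-y|\le C,\qquad\partial_yg=1+O(\ell^{-1}),\qquad|\partial_xg|\le Ce^{6\ell^2}.$$
Also $g_x(y)-y\to\varphi(x)$ uniformly as $|y|\to\infty$.

Let $\phi_x$ be the expression of $g_x$ in the coordinate $t=(1+e^{-\eta y})^{-1}$, where $\eta>0$. Then
$$\partial_t\phi=\frac{\phi(1-\phi)}{t(1-t)}\,\partial_yg,\qquad\partial_x\phi=\eta\,\phi(1-\phi)\,\partial_xg.$$
The first expression tends uniformly to $e^{\eta\varphi(x)}$ as $t\to0$, and to $e^{-\eta\varphi(x)}$ as $t\to1$. The second tends uniformly to $0$ at both ends, since $\ell^2\sim|y|^{1/2}$. So $F(x,t)=(fx,\phi_x(t))$ is $C^1$ up to the boundary.

For small $\eta$ and large $L$ we have $\frac12<\partial_t\phi<2$, so $F\in\mathrm{PHS}(\mathbb T^2\times[0,1])$. The maps $g_p$ and $g_q$ are translations in opposite directions. Thus $\phi_p$ and $\phi_q$ have hyperbolic endpoints and move the whole interior in opposite directions, and $F$ is boundary interconnected.

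### Failure of transitivity

Along an interior orbit $(x_n,y_n)$ with $x_n\notin Z$, the phase $w=y-\Theta(x)\in\mathbb R/2\pi\mathbb Z$ satisfies
$$w_{n+1}=w_n-\frac{\chi_n}{\ell_n}\sin w_n-(1-\chi_n)\big(\varphi(x_n)-\varphi(z(x_n))\big). \tag{16}$$
Represent $w$ in $[-\pi,\pi]$. The sine term never increases $|w|$. If $\chi_n=1$ and $|w_n|\le5\pi/6$, then
$$|w_{n+1}|\le\Big(1-\frac1{6\ell_n}\Big)|w_n|. \tag{17}$$

Let $B$ be the union of four fixed closed boxes $|u|,|s|\le r_0$ around $Z$. Take $r_0$ so small that (15) holds on $B\cup f(B)$ and the image of one box never meets another. For large $L$, $\chi=1$ outside $B$.

A *passage* is a maximal run of consecutive iterates in $B$. During a passage, $x_n$ stays in one sector and $\sigma$ is nondecreasing. The numbers $\varphi(x_n)-\varphi(z(x_n))$ are then the successive increments of the monotone function (15). So the last terms in (16) have total absolute value less than $2\pi/3$. If a passage starts with $|w|\le\pi/6$, then $|w|\le5\pi/6$ throughout it and at its exit.

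We claim that if such a passage ends, it exits with $|w|\le\pi/6$. This is clear if $\chi=1$ throughout. Otherwise, let $n$ be the last time in the passage with $\chi_n<1$. Then $r(x_n)<e^{-\ell_n^2}$, so the passage lasts at least $\lfloor c\ell_n^2\rfloor$ further steps. During these steps $y$ changes by $O(\ell_n^2)$, so $\ell\le2\ell_n$. By (17), they multiply $|w|$ by at most
$$\Big(1-\frac1{12\ell_n}\Big)^{\lfloor c\ell_n^2\rfloor}\le\frac15$$
when $L$ is large. This proves the claim.

Outside $B$, $|w|$ does not increase. Therefore the forward iterates of the nonempty open set $\{x\notin B,\ |w|<\pi/6\}$ never meet the nonempty open set $\{x\notin Z,\ |w|>5\pi/6\}$. So $F$ is not transitive. ∎
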